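\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Sharp uniqueness conditions for discounted MFG systems]{Sharp uniqueness conditions for discounted MFG systems with local and non-local couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness for Mean Field Game systems with large discount when the coupling has a local part and a rough non-local part, neither of them monotone. We find the exact amount of anti-monotonicity that the local part may have. For smooth non-local couplings and state-independent Hamiltonians we find the best viscosity-independent threshold for the discount. The only growth condition on the value function is a subquadratic bound from below.
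\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with uniqueness for the discounted Mean Field Game (MFG) system
\begin{equation}\label{MFG}\tag{${\rm MFG}_\lambda$}
\begin{cases}
-\partial_t u-\nu\Delta u+\frac1\lambda H(\lambda Du,x)+\lambda u=F(x,m(t)) & \text{in }\R^n\times(0,\infty),\\
\partial_t m-\nu\Delta m-\dv(mD_pH(\lambda Du,x))=0 & \text{in }\R^n\times(0,\infty),\\
m(0)=m_0,
\end{cases}
\end{equation}
where $\nu,\lambda>0$. Large values of $\lambda$ describe short-sighted players with cheap controls. For regularizing couplings, Bardi and Cardaliaguet \cite{BC} identified the limit $\lambda\to\infty$ as the agent-based model
\begin{equation}\label{MF}\tag{${\rm MF}_\infty$}
\partial_t m-\nu\Delta m-\dv\big(mD_pH(D_xF(x,m(t)),x)\big)=0,\qquad m(0)=m_0 .
\end{equation}

Cirant and Continelli \cite{CC} proved that \eqref{MFG} has a unique solution once $\lambda$ exceeds a constant independent of $\nu$. They assume that $H$ is smooth and uniformly convex, and that both $F$ and $D_xF$ are $L$-Lipschitz in $(x,m)$, for the Wasserstein distance $d_1$. Their result holds in the class
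\begin{equation}\label{CCclass}
-C\le u\le C(1+|x|),\qquad \|Du\|_\infty<\infty,\qquad \|D^2u\|_\infty\le1 .
\end{equation}
Among the questions left open in \cite{CC} are the following. Are there solutions outside \eqref{CCclass}? Does the theorem extend to local couplings? Can \eqref{MFG} have a unique solution when \eqref{MF} has several?

We address these questions, and the size of the threshold. We replace \eqref{CCclass} by the condition
\begin{equation}\label{growth}
\text{for every $\varepsilon>0$ there is $C_\varepsilon$ such that}\quad u(x,t)\ge-\varepsilon|x|^2-C_\varepsilon e^{\lambda t}.
\end{equation}
Adding $ce^{\lambda t}$ to $u$ has no effect on the system. So we say that \emph{uniqueness holds} if any two solutions satisfy $m_1=m_2$ and $u_1-u_2=ce^{\lambda t}$ for some $c\in\R$. Within \eqref{CCclass}, this forces $c=0$. The results can be summarized as follows; Theorems \ref{main}, \ref{smooth} and \ref{sharp} give the full statements.

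\begin{thm*}
Let $H$ be convex with quadratic growth, let $D_pH$ be $a$-Lipschitz in $p$, and set
\[
\kappa_*=\frac{2\nu}{a}.
\]
Let $F(x,m)=f(m(x))+G(x,m)$, with $f$ continuous on $[0,\infty)$ and $G$ satisfying the growth condition {\rm(A2)} below. If $f$ is unbounded, consider only solutions with bounded density.
\begin{enumerate}
\item Suppose that $f+\kappa\log$ is nondecreasing for some $\kappa<\kappa_*$, and that $G$ is $d_1$-Lipschitz in $m$, uniformly in $x$. Then uniqueness holds for all large $\lambda$.
\item If $f+\kappa_*\log$ is nondecreasing and $G$ is Lasry--Lions monotone, uniqueness holds for every $\lambda>0$. For every other bounded $f\in C^1$ there are $H$, $G=G(x)$ and $m_0$ for which uniqueness fails for all large $\lambda$.
\item Under the assumptions of \cite{CC}, with $H=H(p)$, uniqueness holds for $\lambda\ge8aL$, for all $\nu$ and $n$. The constant $8$ is optimal.
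\end{enumerate}
\end{thm*}

No derivative in $x$ of $H$ or $G$ is required in (1), and $f$ may grow arbitrarily fast. Theorem \ref{smooth} also gives an explicit threshold, independent of $\nu$ and $n$, for all the Hamiltonians considered in \cite{CC}. The growth allowed in \eqref{growth} cannot be made quadratic (Remark \ref{remgrowth}).

For $H=\frac a2|p|^2$ and $F=f(m)$, the limit equation reads
\begin{equation}\label{fb}
\partial_tm=\Delta\Psi(m),\qquad \Psi(r)=\nu r+a\int_0^r sf'(s)\dd s .
\end{equation}
It is parabolic when $rf'(r)>-\nu/a$, whereas (2) only asks for $rf'(r)\ge-2\nu/a$. Uniqueness for the game is therefore not inherited from the limit. In Proposition \ref{limit}, uniqueness holds for \eqref{MFG} for every $\lambda$, while \eqref{fb} has infinitely many distributional solutions.

The classical conditions for uniqueness on long horizons are Lasry--Lions monotonicity \cite{LL07} and displacement monotonicity \cite{MM}; see \cite{CTZ} for the former in discounted games. Cirant and Porretta \cite{CP} showed that diffusion can compensate for a small amount of local anti-monotonicity. Statement (2) gives the exact amount for \eqref{MFG}. Two very recent preprints cite \cite{CC} and are close in subject: \cite{CDLM}, on monotonicity induced by discount factor transformations, and \cite{Lam}, on focusing logarithmic couplings. Their texts were not available to us. Judging from the titles, they may overlap with the sufficiency part of (3) and with the role of the logarithm in (2), and we claim no priority on those two points.

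The proof of (1) starts from the Lasry--Lions argument in its probabilistic form (see e.g.\ \cite{CDL}), in which each equilibrium is used as a competitor against the other. The convexity term in that argument controls the symmetrized relative entropy $h(t)$ between the two laws of the trajectories up to time $t$. With the scaling of \eqref{MFG} the factors $\lambda$ cancel, and one gets
\[
\kappa_*\int_0^\infty e^{-\lambda t}h(t)\dd t\le-\int_0^\infty e^{-\lambda t}\int_{\R^n}\big(F(x,m_1)-F(x,m_2)\big)\dd(m_1-m_2)\dd t .
\]
The local part of the right-hand side is controlled by $\kappa h$. The non-local part is of lower order, because players move little in a time $1/\lambda$. Relative entropy on path space is a known tool for the uniqueness of McKean--Vlasov equations, see \cite{Lac}. Our counterexamples exhibit a solution that does not minimize a potential, in the spirit of \cite{BrC}.

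We do not study existence in general. We also leave open the case $\kappa=\kappa_*$ with non-monotone $G$, the converse in (2) for unbounded $f$, and the best constant in (3) when $H$ depends on $x$. Couplings that are singular at $m=0$ are not covered.

\section{Assumptions and preliminary results}

We write $\Ent(P|Q)$ for the relative entropy and $J(P,Q)=\Ent(P|Q)+\Ent(Q|P)$. The Cauchy--Schwarz inequality and the bound $2(x-y)^2/(x+y)\le(x-y)\log(x/y)$ give
\begin{equation}\label{CS}
\Big|\int\phi\dd(P-Q)\Big|^2\le J(P,Q)\int\phi^2\dd\frac{P+Q}2 .
\end{equation}

Let $m_0\in\mathcal P_1(\R^n)$ and $F(x,m)=f(m(x))+G(x,m)$. We use the following assumptions, with constants $a>0$, $M\ge1$ and $\kappa,\kappa',K\ge0$.
\begin{itemize}
\item[(A1)] $H$ and $D_pH$ are continuous, $H(\cdot,x)$ is convex, $D_pH(\cdot,x)$ is $a$-Lipschitz, and
\[
M^{-1}|p|^2-M\le H(p,x)\le M(1+|p|^2).
\]
\item[(A2)] $G$ is Borel, $|G(0,m)|\le M$ and $|G(x,m)-G(y,m)|\le M(1+|x-y|)$.
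\item[(A3)] $f\in C([0,\infty))$, and $r\mapsto f(r)+\kappa\log r$ is nondecreasing on $(0,\infty)$.
\item[(A4)] For all $m,m'\in\mathcal P_1(\R^n)$,
\[
\int\big(G(x,m)-G(x,m')\big)\dd(m-m')\ge-\kappa'J(m,m')-Kd_1(m,m')^2 .
\]
\end{itemize}
The hypotheses of \cite{CC} imply the following stronger set of conditions.
\begin{itemize}
\item[(S)] $f=0$ and $|F(0,m)|\le C_o$. Both $F$ and $D_xF$ vary by at most $L(|x-y|+d_1(m,m'))$ between $(x,m)$ and $(y,m')$, with $L>0$. Moreover $H\in C^2$, and
\begin{gather*}
-C_o\le H\le C_o(1+|p|^2),\qquad C_o^{-1}I\le D^2_{pp}H\le aI,\\
|D_xH|+|D^2_{px}H|\le C_1(1+|p|),\qquad |D^2_{xx}H|\le C_1 .
\end{gather*}
\end{itemize}

\begin{rem}\label{examples}
Condition (S) implies (A1)--(A4) with $\kappa=\kappa'=0$ and $K=L$. Much less is needed for (A4). By \eqref{CS}, the total variation of $m-m'$ is at most $J(m,m')^{1/2}$. So if $|G(x,m)-G(x,m')|\le Ld_1(m,m')$, then (A4) holds with any $\kappa'>0$ and $K=L^2/(4\kappa')$.

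Likewise, (A4) holds with any $\kappa'>0$ and some $K$ if $G(x,m)=\int k(x,y)\dd m(y)$ with $k$ bounded and uniformly continuous. To see this, approximate $k$ uniformly by Lipschitz kernels.
\end{rem}

A \emph{solution} of \eqref{MFG} is a pair $(u,m)$ with the following properties.
\begin{itemize}
\item For some $q>n+2$, $u\in W^{2,1}_q(B_R\times(0,T))$ for all $R,T$, so that $u$ and $Du$ are continuous. It solves the first equation a.e.\ and satisfies \eqref{growth}.
\item $m\in C([0,\infty);\mathcal P_1(\R^n))$ solves the second equation in the sense of distributions, and $m(0)=m_0$.
\item If $f$ is unbounded, $m$ has a bounded density. The bound may depend on the solution.
\end{itemize}

We use three standard facts about a locally bounded Borel drift $b$.
\begin{itemize}
\item[(P1)] The equation ${\rm d}X_s=b(X_s,s)\dd s+\sqrt{2\nu}\dd B_s$ has a unique strong solution up to explosion, and this solution is Markov \cite{Ver}.
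\item[(P2)] A probability solution of $\partial_tm-\nu\Delta m+\dv(mb)=0$ has a positive, locally H\"older density for $t>0$, with local estimates depending only on local bounds for $b$. If $\int_0^T\!\int|b|\dd m\dd t<\infty$ for all $T$, there is no other probability solution with the same initial datum \cite[Chapters 6, 8, 9]{BKRS}.
\item[(P3)] (Girsanov.) If two such drifts $b_1,b_2$ give non-exploding diffusions with the same initial law, their laws $P^1,P^2$ on $[0,t]$ are equivalent, and $\Ent(P^1|P^2)=\frac1{4\nu}\E^{1}\int_0^t|b_1-b_2|^2(X_s,s)\dd s$.
\end{itemize}

Let $\cL(\alpha,x)=\sup_p\{-\alpha\cdot p-H(p,x)\}$. By (A1),
\begin{equation}\label{lag}
\frac{|\alpha|^2}{4M}-M\le\cL(\alpha,x)\le\frac M4|\alpha|^2+M,\qquad
\cL(\alpha,x)+\alpha\cdot p+H(p,x)\ge\frac{|\alpha+D_pH(p,x)|^2}{2a}.
\end{equation}
The last inequality follows from $H(p',x)\le H(p,x)+D_pH(p,x)\cdot(p'-p)+\frac a2|p'-p|^2$. Both of its sides vanish when $\alpha=-D_pH(p,x)$.

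If $(u,m)$ is a solution, then $v=\lambda u$ solves
\begin{equation}\label{HJ}
-\partial_tv-\nu\Delta v+H(Dv,x)+\lambda v=\lambda g(x,t),
\end{equation}
where $g(x,t)=F(x,m(t))$. With $N=M+2\|f(m)\|_\infty$ we have
\begin{equation}\label{g}
|g(0,t)|\le N,\qquad |g(x,t)-g(y,t)|\le N(1+|x-y|).
\end{equation}
We call $b=-D_pH(Dv,x)$ the \emph{drift} of the solution.

A \emph{control} from time $t$ is a progressively measurable process $\alpha$ such that
\[
\|\alpha\|^2:=\E\int_t^\infty e^{-\lambda(s-t)}|\alpha_s|^2\dd s<\infty .
\]
Given an integrable starting point $\xi$, known at time $t$, its trajectory and cost are
\[
X_s=\xi+\int_t^s\alpha_r\dd r+\sqrt{2\nu}(B_s-B_t),\qquad
\cC(\alpha)=\E\int_t^\infty e^{-\lambda(s-t)}\big(\cL(\alpha_s,X_s)+\lambda g(X_s,s)\big)\dd s .
\]
Let $V(x,t)$ be the infimum of $\cC$ when $\xi=x$.

For $A_s=\int_0^s\alpha_r\dd r$, the Cauchy--Schwarz inequality and Fubini's theorem give
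\begin{equation}\label{elem}
e^{-\lambda s}|A_s|^2\le\frac1\lambda\int_0^se^{-\lambda r}|\alpha_r|^2\dd r,\qquad
\lambda\int_0^se^{-\lambda r}|A_r|\dd r\le\int_0^se^{-\lambda r}|\alpha_r|\dd r .
\end{equation}
Applying the first bound to $\alpha{\bf 1}_{[S,\infty)}$ with $S$ large, we see that $e^{-\lambda T}\E|X_T-\xi|^2\to0$ as $T\to\infty$, for every control. By the second bound, two controls with the same $\xi$ and $B$ satisfy
\begin{equation}\label{gdiff}
\lambda\,\E\int_t^\infty e^{-\lambda(s-t)}|g(X_s,s)-g(X'_s,s)|\dd s\le N+\frac N{\sqrt\lambda}\big(\|\alpha\|+\|\alpha'\|\big).
\end{equation}

The first result shows that \eqref{growth} is enough to identify $v$.

\begin{prop}\label{verif}
Assume {\rm(A1)} and \eqref{g}, and let $\lambda>0$. Let $v$ solve \eqref{HJ}, with the regularity above and with $v/\lambda$ satisfying \eqref{growth}. Let $b=-D_pH(Dv,x)$.
\begin{enumerate}
\item[(i)] $v=V+ce^{\lambda t}$ for some $c\in\R$, and $|V(x,t)|\le C(1+|x|)$.
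\item[(ii)] The diffusion $X^*$ with drift $b$ started from $(\xi,t)$ does not explode, and $\alpha^*_s=b(X^*_s,s)$ is a control. Every control $\alpha$ from $(\xi,t)$ satisfies
\begin{equation}\label{gap}
\cC(\alpha)-\cC(\alpha^*)\ge\frac1{2a}\E\int_t^\infty e^{-\lambda(s-t)}|\alpha_s-b(X_s,s)|^2\dd s .
\end{equation}
\item[(iii)] For every $(\xi,t)$,
\begin{equation}\label{energy}
\cC(0)-\cC(\alpha^*)+\frac{\|\alpha^*\|^2}{8M}\le N+\frac{2M(1+N^2)}\lambda .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The hypotheses are invariant under time shifts, so we write the computations for trajectories starting at time $0$. Let $\xi=x$, and let $\sigma$ be the minimum of $T$ and the exit time from $B_R$. The It\^o--Krylov formula \cite[Section 2.10]{Kry} gives
\begin{equation}\label{ito}
v(x,0)=\E\Big[\int_0^\sigma e^{-\lambda s}\big(\cL(\alpha_s,X_s)+\lambda g(X_s,s)-\Gamma_s\big)\dd s+e^{-\lambda\sigma}v(X_\sigma,\sigma)\Big],
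\end{equation}
where $\Gamma=\cL(\alpha,X)+\alpha\cdot Dv+H(Dv,X)\ge|\alpha-b|^2/(2a)$, and $\Gamma=0$ for $\alpha^*$. (The formula extends to square integrable drifts by stopping and a change of measure.)

\emph{Step 1: $\alpha^*$ is a control.} Let $I=\E\int_0^\sigma e^{-\lambda s}|\alpha^*_s|^2\dd s$. We insert \eqref{growth}, \eqref{lag}, \eqref{g} and \eqref{elem} in \eqref{ito}, and use $\E e^{-\lambda\sigma}|B_\sigma|^2\le n/\lambda$. This gives
\[
v(x,0)\ge\frac I{4M}-N\sqrt{I/\lambda}-2\varepsilon I-C,
\]
with $C$ independent of $R$ and $T$. The choice $\varepsilon=1/(16M)$ bounds $I$ uniformly in $R$ and $T$. Hence $X^*$ does not explode and $\|\alpha^*\|<\infty$.

\emph{Step 2: $|v(x,t)|\le C_T(1+|x|^2)$ for $t\le T$.} Only the upper bound needs a proof. We use a barrier that blows up at the boundary, as in \cite{LL89}. The function $\phi(y)=(1-|y|^2)^{-1}$ is such that $|D\phi|^2/(2M)-\nu\Delta\phi$ is bounded below in $B_1$. Fix $(x,t)$ and set $z(s)=(t+1-s)x$. In the tube $\{|y-z(s)|<1,\ t<s<t+1\}$, the function $w=A+\phi(y-z(s))$, with $A$ constant, satisfies
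\[
-\partial_sw-\nu\Delta w+H(Dw,y)+\lambda w-\lambda g\ge\lambda A-C(1+|x|^2).
\]
Take $A=C(1+|x|^2)/\lambda+\max_{\overline B_1\times[0,T+1]}|v|$. Then $w$ is a supersolution, $w\ge v$ at $s=t+1$, and $w\to\infty$ at the lateral boundary. By comparison, $v(x,t)\le A+1$.

Since $\E\sup_{s\le T}|X_s|^2<\infty$, we may now let $R\to\infty$. Thus \eqref{ito} holds with $\sigma=T$ for every control.

\emph{Step 3: $v-V$ depends only on time.} Let $Y$ be the diffusion with drift $b$ from $(y,0)$, and let $\alpha^y$ be its control. By \eqref{ito},
\begin{equation}\label{cy}
c(y):=v(y,0)-\cC(\alpha^y)=\lim_{T\to\infty}e^{-\lambda T}\E\,v(Y_T,T).
\end{equation}
Let $\alpha$ be any control from $(x,0)$. By (P1) we may build $Y$ with the same Brownian motion. Follow $\alpha$ on $[0,T]$, and then use $\alpha^y_s+Y_T-X_T$ on $(T,T+1]$. The resulting trajectory equals $Y_{T+1}$ at time $T+1$. The cost paid on $(T,T+1]$ is at most
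\[
Ce^{-\lambda T}\E\Big[1+|X_T|^2+|Y_T|^2+\int_T^{T+1}|\alpha^y_s|^2\dd s\Big],
\]
which tends to $0$ as $T\to\infty$. So \eqref{ito} with $\sigma=T+1$ yields
\[
v(x,0)\le\cC(\alpha)+c(y).
\]
Choosing $\alpha=\alpha^x$ gives $c(x)\le c(y)$, so $c$ is constant. It follows that $\alpha^x$ is optimal and that $v(\cdot,0)=V(\cdot,0)+c$. In the same way, $v(\cdot,t)=V(\cdot,t)+c_t$ for every $t$.

\emph{Step 4: conclusion.} By \eqref{lag} and \eqref{gdiff},
\[
\cC(0)-\cC(\alpha^*)\le\frac{2M}\lambda+N+\frac N{\sqrt\lambda}\|\alpha^*\|-\frac{\|\alpha^*\|^2}{4M}.
\]
Young's inequality gives \eqref{energy} for $\xi=x$. Since $\cC(0)\ge\cC(\alpha^*)$, this bounds $\|\alpha^*\|$ uniformly in $(x,t)$, and the case of random $\xi$ follows by conditioning.

As $|\cC(0)|\le C(1+|x|)$, we also get $|V|\le C(1+|x|)$. Then \eqref{cy}, written from time $t$, gives $e^{-\lambda t}c_t=\lim_{T\to\infty}e^{-\lambda T}c_T$. This proves (i). Finally, apply \eqref{ito} to the solution $V$, starting from $(\xi,t)$. Its linear growth allows us to let $R\to\infty$ and then $T\to\infty$, which gives \eqref{gap}.
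\end{proof}

By (P2), for any solution of \eqref{MFG}, $m(t)$ is the law of the optimal diffusion $X^*_t$ started from $m_0$. By (i), $m$ determines $u$ up to $ce^{\lambda t}$, and hence determines the drift. So, to prove uniqueness, it is enough to show that $m_1=m_2$.

Next we estimate the kinetic energy of a solution,
\[
\cE(t)=\int_t^\infty e^{-\lambda(s-t)}\int|b|^2\dd m(s)\dd s .
\]

\begin{prop}\label{kinetic}
Assume {\rm(A1)--(A3)}, and let $\lambda\ge1$. If $f$ is bounded, every solution satisfies $\sup_t\cE\le C(M,\|f\|_\infty)$. If $f$ is unbounded, then for every $\delta>0$ every solution satisfies
\[
\sup_t\cE\le\delta\lambda+C_\delta,
\]
where $C_\delta$ depends only on $\delta,n,\nu,M,\kappa,f$ and $\|m_0\|_\infty$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{energy}. For the second, write
\[
f(r)=f_0(r)-\kappa\log^+r+f(r\wedge1),\qquad f_0(r)=f(r\vee1)-f(1)+\kappa\log^+r .
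\]
The function $f_0$ is nonnegative and nondecreasing. Hence $\Phi(\mu)=\int_{\R^n}\int_0^{\mu(x)}f_0(r)\dd r\dd x$ is convex, and $0\le\Phi(\mu)\le f_0(\|\mu\|_\infty)$ for probability densities $\mu$.

Fix $t\ge0$ and $\rho\in(0,1)$. Write $\langle\phi\rangle=\lambda\int_t^\infty e^{-\lambda(s-t)}\phi(s)\dd s$ and $U(t)=\langle\Phi(m)\rangle$. Below, $C$ does not depend on $\rho$, and no constant depends on $t$, $\lambda$ or the solution.

Starting from $(X^*_t,t)$, we compare $\alpha^*$ with the constant control $\rho\lambda Z$, where $Z$ is an independent standard Gaussian vector. This control has squared norm $n\rho^2\lambda$. Let $\mu(s)$ be the law of its trajectory. We use optimality and \eqref{lag}, and apply \eqref{gdiff} to $G+f(m\wedge1)$. After Young's inequality, we find
\begin{equation}\label{k1}
\frac3{16M}\cE(t)\le C(1+\rho^2\lambda)+\Big\langle\int f_0(m)(\mu-m)\dd x\Big\rangle+\kappa\Big\langle\int m\log^+m\dd x\Big\rangle .
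\end{equation}

The density $\mu(s)$ is the convolution of $m(t)$ with a Gaussian. So $\Phi(\mu(s))\le\Phi(m(t))$ for all $s\ge t$, and $\mu(s)\le(2\pi\rho^2)^{-n/2}$ for $s\ge t+1/\lambda$. By convexity, the first average in \eqref{k1} is at most
\[
\langle\Phi(\mu)\rangle-U(t)\le\vartheta\,\Phi(m(t))+C_\rho-U(t),\qquad\vartheta=1-e^{-1}.
\]

For the second average, let $\eta>0$ and $\tau=\min\{s-t,\eta/\lambda\}$. Let $\tilde m$ be the heat flow of $m(s-\tau)$ after time $\tau$, so that $\tilde m\le(4\pi\nu\tau)^{-n/2}$. By (P3),
\begin{align*}
\int m(s)\log^+m(s)\dd x&\le\Ent(m(s)|\tilde m)+1+\log^+\|\tilde m\|_\infty\\
&\le\frac1{4\nu}\E\int_{s-\tau}^s|\alpha_r^*|^2\dd r+1+\frac n2\log^+\frac1{4\pi\nu\tau}.
\end{align*}
The average of the right-hand side is at most $\frac\eta{4\nu}\cE(t)+\frac n2\log\lambda+C_\eta$. Fix $\eta$ such that $\kappa\eta/(4\nu)\le1/(16M)$. Then \eqref{k1} becomes
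\begin{equation}\label{k2}
\frac{\cE(t)}{8M}+U(t)\le\vartheta\,\Phi(m(t))+A,\qquad A=C(\rho^2\lambda+\log\lambda)+C_\rho .
\end{equation}

Since $m$ is bounded, $U$ is Lipschitz, and $U'=\lambda(U-\Phi(m))$ a.e. Therefore
\begin{equation}\label{k3}
\frac\vartheta\lambda U'+(1-\vartheta)U+\frac{\cE}{8M}\le A .
\end{equation}
By \eqref{k2}, both $U(0)$ and $\cE(0)/(8M)$ are at most $\Phi(m_0)+A$. So \eqref{k3} gives $U\le\Phi(m_0)+3A$. Integrating \eqref{k3}, we see that the mean of $\cE$ over any interval of length $1/\lambda$ is at most $8M(\Phi(m_0)+4A)$.

By the definition of $\cE$, we have $\cE(t)\le3\cE(s)$ when $0\le t-s\le1/\lambda$. Hence $\sup_t\cE\le24M(\Phi(m_0)+4A)$. The claim follows by taking $\rho$ small.
\end{proof}

The last preliminary result is needed only for the counterexamples. Let $H=\frac a2|p|^2+D\psi(x)\cdot p$ with $D\psi\in C_b^\infty$, so that $\cL=|\alpha+D\psi|^2/(2a)$. Suppose that $F$ is bounded and has a potential $\Pi$. By this we mean that, for probability densities $m$ and $m'$, the map $s\mapsto F(x,m+s(m'-m))$ is continuous and
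\[
\Pi(m')-\Pi(m)=\int_0^1\!\!\int F(x,m+s(m'-m))(m'-m)\dd x\dd s .
\]
For a bounded Borel drift $b$, let $m^b$ be the flow of laws that it generates from $m_0$, and set
\[
\cI(b)=\int_0^\infty e^{-\lambda t}\Big(\int\cL(b,x)\dd m^b(t)+\lambda\Pi(m^b(t))\Big)\dd t .
\]

\begin{lemma}\label{var}
In this setting, for every bounded drift $b_0$ there is a solution of \eqref{MFG}, with $u$ and $Du$ bounded, whose drift $b$ satisfies $\cI(b)\le\cI(b_0)$.
\end{lemma}

\begin{proof}
Let $g$ be Borel with $|g|\le\|F\|_\infty$. The substitution $z=e^{-v/\kappa_*}$ turns \eqref{HJ} into
\[
-\partial_tz-\nu\Delta z+D\psi\cdot Dz+\lambda z(\log z+g/\kappa_*)=0 .
\]
The constants $e^{\pm\|F\|_\infty/\kappa_*}$ are a supersolution and a subsolution. Solve with $z(T)=1$ and let $T\to\infty$, using local $W^{2,1}_q$ estimates. This gives a solution of \eqref{HJ} with $v$ and $Dv$ bounded independently of $g$. Let $R$ be a bound for $b_0$ and for the drifts of all these solutions.

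We minimize $\cI$ over $\{|b|\le R\}$. Along a minimizing subsequence, $b_k\to b$ weakly-$*$. By (P2) and tightness, we may assume that $m^{b_k}(t)\to m(t)$ in $L^1$ for each $t>0$. Passing to the limit in the equation gives $m=m^b$. Since $\cL$ is convex in $\alpha$ and $\Pi$ is continuous in $L^1$, the drift $b$ is a minimizer.

Now take $g=F(x,m(t))$, the corresponding $v$, its drift $b'$, and $m'=m^{b'}$. For $s\in(0,1)$, the flow $m_s=(1-s)m+sm'$ is generated by $b_s=((1-s)mb+sm'b')/m_s$, and $|b_s|\le R$. By convexity of $\cL$,
\[
0\le\cI(b_s)-\cI(b)\le s\big(\cC(b')-\cC(b)\big)+o(s),
\]
where the feedback costs are computed from $m_0$ with this $g$. Thus $\cC(b)\le\cC(b')$, and \eqref{gap} forces $b=b'$ a.e. So $(v/\lambda,m)$ is the required solution.
\end{proof}

\section{Main results}

Let $(u_1,m_1)$ and $(u_2,m_2)$ be two solutions, with drifts $b_i$, running costs $g_i$ and energies $\cE_i$. Let $P^i$ be the laws of the optimal diffusions on $C([0,\infty);\R^n)$. Denote the canonical process by $X$ and its filtration by $(\cF_t)$. By (P3), and because entropy decreases when passing to marginals,
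\begin{equation}\label{h}
J(m_1(t),m_2(t))\le h(t):=J(P^1|_{\cF_t},P^2|_{\cF_t})=\frac1{4\nu}\int_0^t\!\!\int|b_1-b_2|^2\dd(m_1+m_2)\dd s .
\end{equation}
Uniqueness rests on the following two inequalities.

\begin{prop}\label{key}
Assume {\rm(A1)--(A3)}, and let $\overline\cE=\max_i\sup_t\cE_i(t)$. For every $\lambda>0$,
\begin{align}
\kappa_*\int_0^\infty e^{-\lambda t}h\dd t&\le-\int_0^\infty e^{-\lambda t}\int(g_1-g_2)\dd(m_1-m_2)\dd t<\infty,\label{key1}\\
\int_0^\infty e^{-\lambda t}d_1(m_1,m_2)^2\dd t&\le\frac{7(4n\nu+6\overline\cE)}\lambda\int_0^\infty e^{-\lambda t}h\dd t .\label{key2}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{gap} to each solution, using the optimal control of the other as competitor, and add the two inequalities. All costs are finite and the Lagrangian terms cancel. We obtain
\[
-\lambda\int_0^\infty e^{-\lambda t}\int(g_1-g_2)\dd(m_1-m_2)\dd t\ge\frac{4\nu}{2a}\int_0^\infty e^{-\lambda t}h'\dd t=\kappa_*\lambda\int_0^\infty e^{-\lambda t}h\dd t,
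\]
which is \eqref{key1}.

For $0\le s-r\le1/\lambda$ and $i=1,2$,
\[
\E^i|X_s-X_r|^2\le\frac{4n\nu}\lambda+\frac2\lambda\int_r^s\!\!\int|b_i|^2\dd m_i\dd t\le\frac{4n\nu+6\overline\cE}\lambda=:\omega^2 .
\]
Let $\phi$ be $1$-Lipschitz and let $t_k=(t-k/\lambda)^+$. Then
\[
\phi(X_t)=\phi(X_0)+\sum_{k\ge0}\big(\phi(X_{t_k})-\phi(X_{t_{k+1}})\big).
\]
The first term has the same mean under $P^1$ and $P^2$. The $k$-th term of the sum is $\cF_{t_k}$-measurable, with second moments at most $\omega^2$. Applying \eqref{CS} to each term and taking the supremum over $\phi$, we get
\[
d_1(m_1(t),m_2(t))\le\omega\sum_{k\ge0}h\big((t-k/\lambda)^+\big)^{1/2}.
\]
Since $h(0)=0$, the norm of the $k$-th term in $L^2(e^{-\lambda t}{\rm d}t)$ is $e^{-k/2}$ times that of $h^{1/2}$. Now \eqref{key2} follows from the triangle inequality and $(1-e^{-1/2})^{-2}<7$.
\end{proof}

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}.
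\begin{enumerate}
\item[(a)] If $\kappa+\kappa'<\kappa_*$, there is $\Lambda$ such that uniqueness holds for \eqref{MFG} whenever $\lambda\ge\Lambda$. If $f$ is bounded, one can take, for all $m_0$,
\[
\Lambda=1+\frac{CK}{\kappa_*-\kappa-\kappa'},\qquad C=C(n\nu,M,\|f\|_\infty).
\]
If $f$ is unbounded, $\Lambda$ depends only on $n$, $\nu$, $f$, $\|m_0\|_\infty$ and the constants in the assumptions.
\item[(b)] If $\kappa'=K=0$ and $\kappa\le\kappa_*$, uniqueness holds for every $\lambda>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By (A3), (A4) and \eqref{h},
\[
-\int(g_1-g_2)\dd(m_1-m_2)\le(\kappa+\kappa')h+Kd_1(m_1,m_2)^2 .
\]
Proposition \ref{key} then gives
\[
\Big(\kappa_*-\kappa-\kappa'-\frac{7K(4n\nu+6\overline\cE)}\lambda\Big)\int_0^\infty e^{-\lambda t}h\dd t\le0 .
\]
By Proposition \ref{kinetic}, the bracket is positive for $\lambda\ge\Lambda$, with $\Lambda$ as stated. Hence $h=0$ and $m_1=m_2$.

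(b) The function $\varphi=f+\kappa_*\log$ is nondecreasing, and \eqref{key1} gives
\[
\int_0^\infty e^{-\lambda t}\Big(\kappa_*\big(h-J(m_1,m_2)\big)+\int\big(\varphi(m_1)-\varphi(m_2)\big)(m_1-m_2)\dd x\Big)\dd t\le0 .
\]
Both terms are nonnegative, so both vanish for a.e.\ $t$. By continuity, $\varphi(m_1)=\varphi(m_2)$ on $\R^n\times(0,\infty)$.

Let $Z_t$ be the density of $P^1$ with respect to $P^2$ on $\cF_t$. It is a continuous positive $P^2$-martingale, and $\E^2[Z_t|X_t]=(m_1/m_2)(X_t,t)$. The identity $h=J(m_1,m_2)$ implies equality in the conditional Jensen inequality for the strictly convex function $z\log z$. Therefore, almost surely,
\begin{equation}\label{Z}
Z_t=\frac{m_1}{m_2}(X_t,t),
\end{equation}
first for a.e.\ $t$, and then for all $t>0$ by continuity.

We claim that, for each $t>0$,
\begin{equation}\label{inf}
\inf_{s\ge t}m_2(X_s,s)=0\qquad P^2\text{-a.s.}
\end{equation}
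Fix $\varepsilon>0$, and choose $\tau$ with $(4\pi\nu\tau)^{-n/2}\le\varepsilon/2$. Let $Q^0$ and $Q$ be the laws on $[s,s+\tau]$ of the diffusions from $(x,s)$ with drifts $0$ and $b_2$. The set $\{m_2(\cdot,s+\tau)>\varepsilon\}$ has Lebesgue measure at most $1/\varepsilon$. So the event $S=\{m_2(X_{s+\tau},s+\tau)\le\varepsilon\}$ has $Q^0(S)\ge1/2$.

By (P3), \eqref{gap} with $\alpha=0$, and \eqref{energy}, $\Ent(Q^0|Q)$ is bounded uniformly in $(x,s)$. Since
\[
\Ent(Q^0|Q)\ge Q^0(S)\log\frac1{Q(S)}-\log2,
\]
$Q(S)$ is bounded below by a positive constant independent of $(x,s)$. The Markov property at the times $t+k\tau$ now proves \eqref{inf}.

The function $\varphi$ is continuous and nondecreasing, $\varphi(0+)=-\infty$, and only countably many of its values are taken more than once. So there are arbitrarily small $r>0$ with $\varphi^{-1}(\varphi(r))=\{r\}$. By \eqref{inf}, the positive continuous process $m_2(X_s,s)$ reaches such a level after time $t$. At that moment $m_1(X_s,s)=m_2(X_s,s)$.

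By \eqref{Z}, the stopping time $\sigma=\inf\{s\ge t:Z_s=1\}$ is therefore a.s.\ finite. Optional stopping and Fatou's lemma give $Z_t\ge\E^2[Z_\sigma|\cF_t]=1$. As $\E^2Z_t=1$, we conclude that $Z_t=1$, and so $m_1(t)=m_2(t)$.
\end{proof}

\begin{rem}\label{remgrowth}
In \eqref{growth}, ``for every $\varepsilon$'' cannot be replaced by ``for some $\varepsilon$''. Take $F=0$ and $H=\frac a2|p|^2$. For every $\lambda$, both $u=0$ and $u=-\frac{|x|^2}{2a}-\frac{n\nu}{a\lambda}$ solve the first equation. Their drifts are $0$ and $\lambda x$, which generate different flows $m$.
\end{rem}

For smooth data, the threshold can be made explicit and independent of $\nu$ and $n$.

\begin{thm}\label{smooth}
Assume {\rm(S)}. Let $\beta$ and $\gamma$ be the suprema of the operator norms of $D^2_{px}H$ and $D^2_{xx}H$ over $|p|\le2L+1$, $x\in\R^n$. Uniqueness holds for \eqref{MFG} if
\begin{equation}\label{thr}
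\lambda\ge2C_1\qquad\text{and}\qquad\lambda\ge2\beta+2\sqrt{a(2\lambda L+\gamma)} .
\end{equation}
In particular, if $H$ does not depend on $x$, it holds for $\lambda\ge8aL$.
\end{thm}

\begin{proof}
Under (S), $\cL$ is $C^1$, and $D_x\cL(\alpha,x)=-D_xH(p,x)$ when $\alpha=-D_pH(p,x)$. In particular $|D_x\cL|\le C(1+|\alpha|)$.

Take a solution, freeze its optimal control from $(x,t)$, and vary the starting point. The resulting cost is differentiable, lies above $V(\cdot,t)$, and touches it at $x$. By Proposition \ref{verif},
\begin{equation}\label{Dv}
Dv(x,t)=\E\int_t^\infty e^{-\lambda(s-t)}\Big(\lambda D_xF(X^*_s,m(s))-D_xH\big(Dv(X^*_s,s),X^*_s\big)\Big)\dd s .
\end{equation}
The right-hand side is bounded uniformly in $(x,t)$, by \eqref{energy} and the bound on $D_x\cL$. Then \eqref{Dv} gives $\|Dv\|_\infty\le L+C_1(1+\|Dv\|_\infty)/\lambda$. Since $\lambda\ge2C_1$, we get $\|Dv\|_\infty\le2L+1$.

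Given two solutions, build their optimal diffusions $X^1,X^2$ with the same initial point and the same Brownian motion. Set
\[
y(t)=\E|X^1_t-X^2_t|,\qquad z(t)=\E|Dv_1(X^1_t,t)-Dv_2(X^2_t,t)| .
\]
Then $z$ is bounded, $y$ grows at most linearly, and $d_1(m_1,m_2)\le y$. The equations for $X^i$, formula \eqref{Dv} and the Markov property give
\[
y(t)\le\int_0^t(az+\beta y)\dd s,\qquad z(t)\le\int_t^\infty e^{-\lambda(s-t)}\big((2\lambda L+\gamma)y+\beta z\big)\dd s .
\]
Let $\hat y$ and $\hat z$ be the integrals of $y$ and $z$ against $e^{-\lambda t/2}{\rm d}t$. Note that
\[
\int_0^se^{-\lambda t/2}e^{-\lambda(s-t)}\dd t<\frac2\lambda e^{-\lambda s/2}.
\]
If $y\not\equiv0$, we therefore obtain
\[
(\lambda/2-\beta)\hat y\le a\hat z,\qquad(\lambda/2-\beta)\hat z<(2\lambda L+\gamma)\hat y .
\]
As $\lambda>2\beta$, this implies $(\lambda/2-\beta)^2<a(2\lambda L+\gamma)$, which contradicts \eqref{thr}. Hence $m_1=m_2$.

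If $H=H(p)$, we can take $C_1=\beta=\gamma=0$, and \eqref{thr} reduces to $\lambda\ge8aL$.
\end{proof}

We now show that neither $\kappa_*$ nor $8aL$ can be improved.

\begin{thm}\label{sharp}
Let $a>0$ and $n\ge1$.
\begin{enumerate}
\item[(a)] Let $\nu>0$, and let $f\in C^1([0,\infty))$ be bounded, with $r_0f'(r_0)<-\kappa_*$ for some $r_0>0$. There are $W\in C_b^\infty$, a Lipschitz function $G=G(x)$ and a smooth density $m_0$, all independent of $\lambda$, such that uniqueness fails for all large $\lambda$ when $H=\frac a2|p|^2+W(x)$ and $F=f(m)+G(x)$.
\item[(b)] Let $0<\lambda<8aL$, $H=\frac a2|p|^2$ and $m_0=\delta_0$. There is a bounded coupling $F$, smooth in $x$ and satisfying {\rm(S)} with constant $L$, such that uniqueness fails for all small $\nu$.
\end{enumerate}
In both cases there are two solutions with different $m$, with $u$ bounded below and $Du$ bounded.
\end{thm}

\begin{proof}
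(a) Let $m_0$ be a smooth positive probability density that equals $r_0$ on a small ball $\mathcal O$ around the origin and is proportional to $e^{-|x|}$ for large $|x|$. Put $\psi=-\nu\log m_0$. Consider first
\[
H=\frac a2|p|^2+D\psi\cdot p,\qquad F=f(m)-f(m_0),\qquad\Pi(m)=\int\!\!\int_{m_0(x)}^{m(x)}\big(f(r)-f(m_0(x))\big)\dd r\dd x .
\]
Then $(0,m_0)$ is a stationary solution, with drift $-D\psi$, and $\cI(-D\psi)=0$.

Let $\zeta\in C_c^\infty(\mathcal O\times(0,\infty);\R^n)$ and let $\varepsilon$ be small. Since $D\psi=0$ on $\mathcal O$, the flow $m_\varepsilon=m_0+\varepsilon\dv\zeta$ is generated by the bounded drift
\[
b_\varepsilon=-D\psi-\varepsilon\frac{\partial_t\zeta-\nu\Delta\zeta}{m_\varepsilon}.
\]
With $\kappa_0=-r_0f'(r_0)>\kappa_*$, Taylor's formula gives
\[
\cI(b_\varepsilon)=\frac{\varepsilon^2}{2ar_0}Q_\lambda(\zeta)+o(\varepsilon^2),\qquad
Q_\lambda(\zeta)=\iint e^{-\lambda t}\big(|\partial_t\zeta-\nu\Delta\zeta|^2-\lambda a\kappa_0(\dv\zeta)^2\big)\dd x\dd t .
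\]
Take $0\ne\chi\in C_c^\infty(\R^n\times(0,\infty))$ and
\[
\zeta_R(x,t)=e^{t/2}\cos\big(x_1/\sqrt{2\nu}\big)\,\chi(x/R,t/R)\,e_1 .
\]
Derivatives falling on $\chi$ carry a factor $1/R$. So, as $R\to\infty$,
\[
R^{-n-1}Q_1(\zeta_R)\to\frac12\Big(1-\frac{a\kappa_0}{2\nu}\Big)\iint\chi^2<0 .
\]
Fix $R$ with $Q_1(\zeta_R)<0$, and set $\zeta(x,t)=\zeta_R(\sqrt\lambda x,\lambda t)$. For large $\lambda$ this field is supported in $\mathcal O\times(0,\infty)$, and $Q_\lambda(\zeta)=\lambda^{1-n/2}Q_1(\zeta_R)<0$. Lemma \ref{var} then gives a solution with $\cI<0$. Its flow is not the stationary one, because the flow of a solution determines its drift.

Finally, add $\psi/(a\lambda)$ to $u$ in both solutions. This preserves the drifts, and gives solutions for the data in the statement with
\[
W=\frac\nu a\Delta\psi-\frac{|D\psi|^2}{2a},\qquad G=\frac\psi a-f(m_0).
\]

(b) Choose $L'<L$ with $4aL'\le\lambda<8aL'$. Let $\theta\in C_c^\infty(\R)$ be odd, with $|\theta|\le\frac12$, $|\theta'|\le1$ and $\theta(z)=z$ near $0$. Put $\Theta(z)=\int_0^z\theta$ and $\Theta_\delta(z)=\delta^2\Theta(z/\delta)$. Writing $z_m=\int\theta(x_1)\dd m$, define
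\[
\Pi(m)=-L'\int\Theta(x_1)\dd m-L'\Theta_\delta(z_m),\qquad F(x,m)=-L'\Theta(x_1)-L'\theta(x_1)\Theta_\delta'(z_m).
\]
We have $|\Theta_\delta'|\le\delta/2$ and $|\Theta''_\delta|\le1$. So $F$ satisfies (S) with constant $L$ if $\delta$ is small, and we fix such a $\delta$.

The bounded solution of \eqref{HJ} with $g=-L'\Theta(x_1)$ exists by the proof of Lemma \ref{var}. It is unique by Proposition \ref{verif}, hence even in $x_1$. The flow that it generates has $z_m=0$, so we obtain a solution of \eqref{MFG}. Call its drift $\bar b$.

If $A(t)=e^{\lambda t/2}y(t)$ and $y(0)=0$, then
\begin{equation}\label{hardy}
\int_0^Te^{-\lambda t}|A'|^2\dd t=\int_0^T\Big(|y'|^2+\frac{\lambda^2}4|y|^2\Big)\dd t+\frac\lambda2|y(T)|^2 .
\end{equation}
Apply this to $A(t)=\int_0^t\bar b(X_s,s)\dd s$, where $X=A+\sqrt{2\nu}B$ is the diffusion with drift $\bar b$. We have $\Theta(X_t\cdot e_1)\le\frac12|A(t)|^2+\sqrt{2\nu}|B_t|$. Since $\lambda\ge4aL'$, it follows that $\cI(\bar b)\ge-C\sqrt\nu$, with $C$ independent of $\nu$.

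On the other hand, since $\lambda<8aL'$, there is a slowly varying $y\in C_c^\infty((0,\infty))$ such that
\[
I_0:=\int_0^\infty\Big(\frac{|y'|^2}{2a}+\Big(\frac{\lambda^2}{8a}-\lambda L'\Big)y^2\Big)\dd t<0 .
\]
After multiplying $y$ by a small constant, $A=e^{\lambda t/2}y$ satisfies $\theta(A)=A$ and $\Theta(A)=\Theta_\delta(A)=A^2/2$. For the drift $b_0=A'(t)e_1$, identity \eqref{hardy} shows that $\cI(b_0)\to I_0$ as $\nu\to0$. So $\cI(b_0)<\cI(\bar b)$ for small $\nu$, and Lemma \ref{var} gives a second solution. It has a different drift, and hence a different flow.
\end{proof}

We end with an example in which the game has one solution and the limit equation has many. The mechanism is the classical one for forward-backward diffusions, see H\"ollig \cite{Hol}.

\begin{prop}\label{limit}
Let $n=1$ and $H=\frac a2p^2$. There are a smooth bounded $f$ and a Gaussian $m_0$ with the following properties. For $F=f(m)$ and every $\lambda>0$, \eqref{MFG} has a solution and uniqueness holds. Equation \eqref{fb} has infinitely many distributional solutions starting from $m_0$ that are bounded probability densities.
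\end{prop}

\begin{proof}
Choose $f$ smooth, zero on $[0,1]$ and constant on $[2,\infty)$, with $-\kappa_*\le rf'(r)\le0$ and $a\int_1^2rf'(r)\dd r=-\frac32\nu$. This is possible because $a\kappa_*=2\nu$. Then
\[
\Psi(r)=\nu r\ \text{ for } r\le1,\qquad\Psi(r)=\nu(r-\tfrac32)\ \text{ for } r\ge2 .
\]
Let $k$ be the heat kernel of $\partial_t-\nu\partial_x^2$. Put $w_0(x,t)=k(x,t+t_1)$, where $k(0,t_1)=\frac34$, and $m_0=w_0(\cdot,0)$. Since $f(w_0)=0$, the pair $(0,w_0)$ solves \eqref{MFG}. Uniqueness holds by Theorem \ref{main}(b).

Fix $t_0>0$ with $w_0(0,t_0)>\frac12$, and a nonzero $\zeta\in C_c^\infty((0,t_0))$ with $0\le\zeta\le1$. For $\varepsilon\in(0,1)$, set
\[
w=w_0-\frac{3\varepsilon}2\int_0^tk(x-\varepsilon\zeta(s),t-s)\zeta'(s)\dd s,\qquad m=w+\frac32{\bf 1}_{\{0<x<\varepsilon\zeta(t)\}} .
\]
Then $\partial_tm=\nu\partial_x^2w$, and $m(t)$ has unit mass.

For $|y|\le1$ and $0\le s<t$, we have $\frac{x^2}{t+t_1}\le\frac{(x-y)^2}{t-s}+\frac{y^2}{s+t_1}$. Hence
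\[
k(x-y,t-s)\le C\Big(\frac{t+t_1}{t-s}\Big)^{1/2}w_0(x,t).
\]
Integrating over $s\in(0,t\wedge t_0)$ gives $|w-w_0|\le C\varepsilon w_0$ everywhere. So, for small $\varepsilon$, we have $0<w\le1$ everywhere and $w\ge\frac12$ on $\{0<x<\varepsilon\zeta(t)\}$. Thus $\Psi(m)=\nu w$, and $m$ solves \eqref{fb}. Different values of $\varepsilon$ give different jump sets, and therefore different solutions.
\end{proof}

\end{document}
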